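\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hP}{\widehat P}
\newcommand{\hG}{\widehat G}
\newcommand{\hg}{\widehat g}
\newcommand{\hth}{\widehat\theta}
\newcommand{\tth}{\widetilde\theta}
\newcommand{\Rpt}{\mathcal R_{\rm pt}}
\newcommand{\Rsup}{\mathcal R_{\infty}}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Sharp Sample Size Thresholds for Instance-Optimal Policy Evaluation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Policy evaluation is the estimation of the value function of a Markov reward process from sampled transitions. With $D$ states, effective horizon $H=1/(1-\gamma)$ and $N$ samples per state, its local asymptotic minimax risk in the supremum norm is $\nu/\sqrt N$ up to a logarithm, where $\nu$ is an explicit functional of the instance. Khamaru, Pananjady, Ruan, Wainwright and Jordan proved matching finite-sample bounds that require $N\gtrsim H^2$, and asked what happens below this sample size. We answer this question by locating three different thresholds. The local lower bound $\nu/\sqrt N$ holds as soon as $N\ge H$. In this range, a single estimator can attain it on all instances if and only if $N\gtrsim H\min\{H,\sqrt D\}$, up to logarithms. Averaged temporal difference learning needs $H^2\min\{H,\sqrt D\}$ samples, whatever its step size schedule and averaging weights. The main technical result is an expansion of the plug-in estimator whose remainder is governed by a second functional of the instance. We show that the resulting second-order term is unavoidable for every estimator.
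\end{abstract}

\section{Introduction}
Policy evaluation is the problem of computing the expected discounted reward of a fixed policy in a Markov decision process. It amounts to solving the Bellman equation
\begin{equation}\label{eq:bellman}
\theta=r+\gamma P\theta ,
\end{equation}
where $P$ is a transition matrix on $D$ states, $r$ is the vector of mean rewards, and $\gamma$ is the discount factor. In reinforcement learning, $(P,r)$ is unknown and $\theta$ must be estimated from data. The two standard methods are the plug-in estimator, also called least squares temporal difference learning \cite{BB}, and temporal difference (TD) learning \cite{Sutton}, usually combined with iterate averaging \cite{PJ}.

Consider the generative model, in which $N$ independent transitions are observed from each state, and let $H=1/(1-\gamma)$. For bounded rewards, the worst-case error in the supremum norm is $H^{3/2}/\sqrt N$ up to logarithms \cite{AMK}. The early analyses needed $N\gtrsim H^2$. Li, Wei, Chi and Chen \cite{LWCC} showed that this barrier was an artifact and that $N\gtrsim H$ suffices; see also \cite{ZC}. With much fewer than $H$ samples, no nontrivial worst-case accuracy is possible.

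Many instances are far easier than the worst one, and a second line of work studies the difficulty of an individual instance. Pananjady and Wainwright \cite{PW} bounded the plug-in error for $N\gtrsim H^2$ by a functional $\mu$ that adds up the noise levels of the different states, and \cite{LWCC} extended a bound of this type to $N\gtrsim H$. This functional ignores cancellation between states. Khamaru, Pananjady, Ruan, Wainwright and Jordan \cite{KPRWJ} identified the correct functional $\nu\le\mu$. They proved a local minimax lower bound of order $\nu/\sqrt N$ under a condition of the form
\begin{equation}\label{eq:N0}
N\gtrsim\max\{H^2,\ b^2/\nu^2\},\qquad b=H\big(\max_s\theta(s)-\min_s\theta(s)\big).
\end{equation}
They also gave a variance-reduced algorithm with error $\nu/\sqrt N+b/N$ for $N\gtrsim H^2$, apart from logarithms and an initialization term. Later instance-optimal algorithms \cite{MKWBJ,BM} keep the requirement $N\gtrsim H^2$. The authors of \cite{KPRWJ} asked how the fundamental limits behave without \eqref{eq:N0} when rewards are deterministic, and left open whether the sample size requirement can be relaxed in their lower and upper bounds. They also found in simulations that averaged TD, although asymptotically efficient, misses the benchmark in finite samples.

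In this work, we settle these questions. Write $m_*=\min\{H,\sqrt D\}$. Our first contribution is an upper bound. We introduce a functional $\kappa$, with $\nu\le\kappa\le\sqrt{m_*}\,\nu$, and show that an error of order
\begin{equation}\label{eq:rate}
\frac{\nu}{\sqrt N}+\frac{\sqrt H\,\kappa}{N}
\end{equation}
is attainable on every instance once $N\gtrsim H$, up to logarithms. The bound does not involve $b$. It equals the benchmark up to a constant when $N\ge H\kappa^2/\nu^2$, a sample size that lies between $H$ and $H^2$.

Our second contribution is a pair of lower bounds. We show that the local lower bound $\nu/\sqrt N$ holds with \eqref{eq:N0} replaced by $N\ge H$. We then show that no estimator can remove the second term of \eqref{eq:rate}, even when the rewards are deterministic and known. It follows that the best possible ratio between the error and $\nu/\sqrt N$, uniformly over instances, has order $1+\sqrt{Hm_*/N}$. Thus on large state spaces the $H^2$ barrier, which disappeared from the worst-case theory, is real for instance optimality. Gaps between asymptotic efficiency and finite-sample risk are known in semiparametric problems \cite{RTLV,MWB}. Our lower bound, like those of \cite{RTLV}, compares two mixtures of instances.

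Finally, we prove the suboptimality of averaged TD observed in \cite{KPRWJ}, for all step size schedules and averaging weights, and determine its size. The threshold for TD is $H^2m_*$, which is $H$ times the optimal one.

Section~\ref{sec:background} sets up the problem. Sections~\ref{sec:upper}, \ref{sec:lower} and~\ref{sec:td} state the upper bounds, the lower bounds and the results for TD. Section~\ref{sec:sketch} outlines the two main arguments, Section~\ref{sec:dis} discusses what remains open, and Section~\ref{sec:proofs} contains complete proofs.

\medskip
\noindent{\bf Notation:} The letters $c$ and $C$ stand for positive universal constants, and $\lesssim$, $\gtrsim$, $\asymp$ hide such constants. Products, powers, absolute values and inequalities of vectors are taken entrywise. We write $e_s$ for a standard basis vector and $Q_s$ for row $s$ of a matrix $Q$. For a stochastic matrix $Q$, the vector of one-step variances of $v$ is $V_Q(v)=Qv^2-(Qv)^2$. Throughout, $\gamma\in[1/2,1)$ and $L=\log(3DH)$.

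\section{Background and Problem Formulation}\label{sec:background}

\subsection{Markov reward processes}
An instance $\cP$ consists of $P$, $r$ and a vector $\rho\ge0$ of reward noise levels. For each round $t\le N$ and each state $s$, we observe a next state $X_t(s)\sim P_s$ and a Gaussian reward $R_t(s)$ with mean $r(s)$ and variance $\rho(s)^2$. All observations are independent. The model of \cite{KPRWJ} has constant $\rho$, and $\rho=0$ means that rewards are deterministic. Our upper bounds use only the variance of the rewards.

Let $G=(I-\gamma P)^{-1}$, so that $\theta=Gr$. The entry $G(x,s)$ is the expected discounted number of visits to $s$ from $x$. By the strong Markov property,
\begin{equation}\label{eq:green}
0\le G(x,s)\le G(s,s),\qquad 1\le G(s,s)\le H,\qquad \sum_sG(x,s)=H .
\end{equation}
The Bellman noise $\zeta_t(s)=R_t(s)+\gamma\theta(X_t(s))-\theta(s)$ has mean zero and variance $\sigma(s)^2$, where $\sigma^2=\rho^2+\gamma^2V_P(\theta)$. Define
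\begin{equation}\label{eq:functionals}
\nu^2=\max_x\sum_sG(x,s)^2\sigma(s)^2,\qquad
\kappa^2=\max_x\sum_sG(x,s)\,G(s,s)\,\sigma(s)^2,\qquad
\mu=\|G\sigma\|_\infty .
\end{equation}
For constant $\rho$, our $\nu$ is within a factor of two of the complexity measure of \cite{KPRWJ}. We have $\sigma(s)\le G(s,s)\sigma(s)\le\nu$ for every $s$. Together with \eqref{eq:green} and the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{eq:order}
\nu^2\le\kappa^2\le\nu\mu\le m_*\nu^2,\qquad m_*=\min\{H,\sqrt D\}.
\end{equation}

\subsection{Plug-in estimation and temporal difference learning}
Let $Z_t$ be the stochastic matrix whose row $s$ is the point mass at $X_t(s)$. Let $\hP$ and $\widehat r$ be the averages of $Z_t$ and $R_t$ over $t\le N$, and put $\hG=(I-\gamma\hP)^{-1}$. This matrix also satisfies \eqref{eq:green}. The plug-in estimator is $\hth=\hG\widehat r$, and its error is
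\begin{equation}\label{eq:error}
\Delta:=\hth-\theta=\hG\xi,\qquad \xi=\frac1N\sum_{t=1}^N\zeta_t .
\end{equation}
Averaged TD starts from $\theta_0=0$ and computes
\begin{equation}\label{eq:td}
\theta_t=(1-\alpha_t)\theta_{t-1}+\alpha_t(R_t+\gamma Z_t\theta_{t-1}),\qquad \bar\theta=\sum_{t=0}^Nw_t\theta_t .
\end{equation}
The step sizes $\alpha_t\in[0,1]$ and the probability weights $w_t$ are deterministic scalars, which may depend on $(N,\gamma,D)$. This covers the last iterate, Polyak--Ruppert averaging and tail averaging.

\subsection{Problem formulation}
We measure an estimator $\tth$ by its pointwise and uniform risks,
\[
\Rpt(\tth,\cP)=\max_x\big(\E|\tth(x)-\theta(x)|^2\big)^{1/2},\qquad
\Rsup(\tth,\cP)=\big(\E\|\tth-\theta\|_\infty^2\big)^{1/2}.
\]
The local minimax risk of \cite{KPRWJ}, without its normalizing factor $\sqrt N$, is
\[
\mathfrak M_N(\cP)=\sup_{\cP'}\ \inf_{\tth}\ \max_{\mathcal Q\in\{\cP,\cP'\}}\E_{\mathcal Q}\|\tth-\theta(\mathcal Q)\|_\infty ,
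\]
where $\cP'$ has the same $\rho$ as $\cP$. The first question is for which $N$ we have $\mathfrak M_N(\cP)\gtrsim\nu/\sqrt N$. The second is for which $N$ one estimator attains this benchmark on all instances. The answer to the second is given by the competitive ratios
\[
\Lambda_{\rm pt}=\inf_{\tth}\sup_{\cP}\frac{\Rpt(\tth,\cP)}{\nu(\cP)/\sqrt N},\qquad
\Lambda_\infty=\inf_{\tth}\sup_{\cP}\frac{\Rsup(\tth,\cP)}{\nu(\cP)/\sqrt N},
\]
where the suprema run over instances with $D$ states and $\nu>0$.

\section{Finite-Sample Analysis of the Plug-in Estimator}\label{sec:upper}

\subsection{Expansion with a sharp remainder}
Replacing $\hG$ by $G$ in \eqref{eq:error} gives the leading noise term $G\xi$. It is an average of independent vectors, and its largest coordinate variance is exactly $\nu^2/N$. The next theorem bounds what is left.

\begin{Theorem}[Expansion of the plug-in estimator]\label{thm:expansion}
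If $N\ge2HL$, then for every instance and every state $x$,
\[
\E\big(\hth(x)-\theta(x)-(G\xi)(x)\big)^2\le C\,\frac{H\kappa^2}{N^2}.
\]
In particular, $\Rpt(\hth,\cP)\le\nu/\sqrt N+C\sqrt H\,\kappa/N$.
\end{Theorem}

\subsection{Estimation under the supremum norm}
A rare transition may distort a few coordinates of $\hth$, and the term $b/N$ in earlier bounds accounts for this. We avoid it with the median device of \cite{NY}, which \cite{PW} applied to the Bellman operator. For an odd integer $B$, form $B$ disjoint groups of $\lfloor N/B\rfloor$ rounds. Let $\hth^{\rm med}$ be the coordinatewise median of the $B$ plug-in estimators.

\begin{Theorem}[Error bound under the supremum norm]\label{thm:sup}
Let $B\ge\max\{3,\log D\}$ be odd and $N\ge4HLB$. For every instance,
\[
\Rsup(\hth^{\rm med},\cP)\le C\Big(\nu\sqrt{\frac BN}+\sqrt H\,\kappa\,\frac BN\Big).
\]
The same bound holds for $\|\hth^{\rm med}-\theta\|_\infty$ with probability at least $1-De^{-B}$.
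\end{Theorem}

\begin{remark}
The estimator needs no knowledge of $\nu$ or $\kappa$. By \eqref{eq:order}, its error is always $O(\sqrt{\nu\mu B/N})$, which improves the term $\mu\sqrt{B/N}$ in \cite{PW,LWCC}. Its error is $O(\nu\sqrt{B/N})$ once also $N\ge HB\kappa^2/\nu^2$. Up to logarithms, this weakens the first requirement in \eqref{eq:N0} and removes the second.
\end{remark}

\section{Lower Bounds for All Estimators}\label{sec:lower}

\subsection{The local minimax bound}
\begin{Theorem}[Local lower bound]\label{thm:local}
For every instance and every $N\ge H$, we have $\mathfrak M_N(\cP)\ge\nu/(128\sqrt N)$.
\end{Theorem}

\begin{remark}
The range of $N$ is optimal. Consider a state with deterministic reward $1$ that moves with probability $1/H$ to an absorbing state with reward $0$, and otherwise stays. Then $\nu\asymp H^{3/2}$. An alternative with other rewards is recognized from one observation, and an alternative with the same rewards has values in $[0,H]$. Hence $\mathfrak M_N\le H$, which is $o(\nu/\sqrt N)$ when $N=o(H)$.
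\end{remark}

\subsection{Necessity of the second-order term}
\begin{Theorem}[Second-order lower bound]\label{thm:lower}
Let $D\ge16$ and $N\ge H$, and let $\tth$ be any estimator.
\begin{enumerate}
\item (Minimax rate) If $0<\nu_0\le\kappa_0\le\sqrt{m_*}\,\nu_0$, there are an instance with deterministic rewards, $0<\nu\le\nu_0$ and $\kappa\le\kappa_0$, and a state $x$, such that
\[
\PP\Big(|\tth(x)-\theta(x)|\ge c\Big[\frac{\nu_0}{\sqrt N}+\frac{\sqrt H\,\kappa_0}{N}\Big]\Big)\ge\frac14 .
\]
\item (Allowing a span term) If $N\le H^2$ and $D\ge16N$, there are an instance with deterministic rewards in $[-1,1]$ and $\nu>0$, and a state $x$, such that
\[
\PP\Big(|\tth(x)-\theta(x)|\ge c\Big(\frac{H^2}{N}\Big)^{1/4}\Big[\frac{\nu}{\sqrt N}+\frac bN\Big]\Big)\ge\frac14 .
\]
\end{enumerate}
\end{Theorem}

By \eqref{eq:order}, part 1 covers every possible pair $(\nu,\kappa)$. For $N\ge2HL$, it shows with Theorem~\ref{thm:expansion} that \eqref{eq:rate} is the pointwise minimax rate on each of these classes, up to universal constants. Part 2 shows that the guarantee of \cite{KPRWJ} cannot be extended to $N\le H^{2-\varepsilon}$ by any method, even with extra logarithmic factors.

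\begin{Corollary}[Optimal competitive ratio]\label{cor:ratio}
Let $D\ge16$.
\begin{enumerate}
\item (Pointwise risk) If $N\ge2HL$, then $\Lambda_{\rm pt}\asymp1+\sqrt{Hm_*/N}$.
\item (Uniform risk) If $N\ge CHL^2$, then
\[
1+\sqrt{Hm_*/N}\ \lesssim\ \Lambda_\infty\ \lesssim\ \sqrt{\log D}+\sqrt{Hm_*/N}\,\log D .
\]
\end{enumerate}
The lower bounds hold for all $N\ge H$, even if only deterministic rewards in $[-1,1]$ are allowed.
\end{Corollary}

\section{Finite-Sample Analysis of Averaged TD}\label{sec:td}
The second-order term of TD is $H\kappa/N$ in place of $\sqrt H\kappa/N$.

\begin{Theorem}[Error of averaged TD]\label{thm:td}
Let $\bar\theta$ be given by \eqref{eq:td}.
\begin{enumerate}
\item (Upper bound) If $\alpha_t\equiv\alpha\in(0,1/4]$ and the weights are uniform on $N/2<t\le N$, then for every instance
\[
\Rpt(\bar\theta,\cP)\le e^{-\alpha N/(2H)}\|\theta\|_\infty+\frac{3\nu}{\sqrt N}+6\kappa\sqrt{\frac{\alpha H}{N}} .
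\]
\item (Lower bound) Let $H,D\ge16$. There is an instance $\cP$ with deterministic rewards in $[-1,1]$, $1/2\le\nu\le2$ and $b=2H$, with the following property. For all $N$, step sizes and weights, either $\bar\theta$ has error at least $H/2$ on the noiseless instance $P=I$, $r\equiv1$, or
\[
\Rpt(\bar\theta,\cP)\ge c\,\frac{H\sqrt{m_*}}{N}.
\]
\end{enumerate}
\end{Theorem}

\begin{remark}
For $N\ge8H\ell$, the choice $\alpha=2H\ell/N$ in part 1 gives the bound $e^{-\ell}\|\theta\|_\infty+3\nu/\sqrt N+9\sqrt\ell\,H\kappa/N$. Apart from the exponentially small first term, TD therefore reaches the pointwise benchmark when $N\gtrsim H^2m_*\ell$. By part 2, $N\gtrsim H^2m_*$ is necessary. When $D\ge H^2$, the three thresholds of this paper are $H$, $H^2$ and $H^3$.
\end{remark}

\section{Proof Sketch of Main Results}\label{sec:sketch}

\subsection{Proof sketch for the expansion}
The remainder at $x$ is $\sum_s(\hG-G)(x,s)\,\xi(s)$. Bounding its terms separately would lose the cancellation between states, so we bound its variance by resampling one observation at a time. This produces two quantities. The first is the accumulated one-step variance $\hG V_{\hP}(\Delta)$ of the error. A total variance identity bounds it by $\hG(\Delta\xi)$. This has small expectation, because $\Delta(s)$ responds to the noise at $s$ with coefficient $\hG(s,s)$, and this is where $\kappa$ comes from. The second quantity is $\sum_s(\hG-G)(x,s)^2\sigma(s)^2$. It is the mean squared plug-in error of another instance, whose rewards are $\sigma$ with random signs. The same estimate can thus be used a second time, and this closes the argument.

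\subsection{Proof sketch for the second-order lower bound}
A root state launches about $m$ excursions per horizon, each into one of about $m^2$ small cells. The noise of the cells averages out, so $\nu$ is small. All cells reachable from the root have the same small drift, whose sign determines the value of the root. Each reachable cell has an unreachable twin with the opposite drift. A pair of twins says nothing about the sign until a transition from the root reveals which twin is reachable. Only about $Nm/H$ pairs are revealed, and this is a small fraction of them when $N\ll Hm$.

\section{Discussion}\label{sec:dis}
The benchmark $\nu/\sqrt N$ is a valid lower bound well before any estimator can attain it on all instances. In between, the minimax error is described by the pair $(\nu,\kappa)$. Since a Markov reward process is a decision process with one action, Theorem~\ref{thm:lower} also limits instance-optimal estimation of optimal $Q$-functions \cite{KXWJ}.

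Our rates are sharp up to constants for the pointwise risk, but only up to logarithms for the uniform risk. Theorem~\ref{thm:td} does not cover step sizes that depend on the state or on the data. We also leave open whether \eqref{eq:rate} can be attained with $O(D)$ memory, and what replaces it when the data form a single trajectory.

\section{Proofs}\label{sec:proofs}

\subsection{Two lemmas on resolvents}
The first lemma is a form of the total variance identity \cite{Sobel,AMK}. It is important that the product $vf$ keeps its sign.

\begin{Lemma}\label{le:tv}
Let $Q$ be stochastic, $G_Q=(I-\gamma Q)^{-1}$ and $f=(I-\gamma Q)v$. Then
\[
\gamma v^2+H^{-1}G_Qv^2+\gamma^2G_QV_Q(v)+G_Qf^2=2\,G_Q(vf).
\]
\end{Lemma}
\begin{proof}
We have $\gamma^2V_Q(v)=\gamma^2Qv^2-(v-f)^2=-\gamma(I-\gamma Q)v^2-(1-\gamma)v^2+2vf-f^2$. Apply $G_Q$.
\end{proof}

The second lemma compares $\hG$ with $G$ on nonnegative vectors. Its proof is a variant of the argument of \cite{LWCC}. Define
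\[
K(x)=\sum_s\sigma(s)^2\,\E\big[\hG(x,s)\hG(s,s)\big].
\]

\begin{Lemma}\label{le:compare}
Let $N\ge2HL$. For every $x$ and every deterministic $f\ge0$, we have $\E(\hG f)(x)\le16\|Gf\|_\infty$ and $K(x)\le226\kappa^2$.
\end{Lemma}
\begin{proof}
We use the empirical Bernstein inequality \cite[Theorem 1]{AMS}: for $N$ i.i.d.\ variables in $[0,U]$ with empirical variance $\widehat V$, the sample mean is within $\sqrt{2\widehat V\ell/N}+3U\ell/N$ of its expectation with probability at least $1-3e^{-\ell}$.

Take $\ell=2L$, so that $H\ell/N\le1$. Let $u=Gf$, $U=\|u\|_\infty$ and $h=\gamma(\hP-P)u$. With probability at least $1-3De^{-\ell}$,
\[
|h|\le\gamma\sqrt{2V_{\hP}(u)\ell/N}+3U\ell/N .
\]
Let $F=\|\hG|h|\|_\infty$. Since $(I-\gamma\hP)u=f-h$, we have $\|\hG f\|_\infty\le U+F$. Lemma~\ref{le:tv} then gives $\gamma^2\hG V_{\hP}(u)\le2U(U+2F)$. The rows of $\hG$ sum to $H$, so the Cauchy--Schwarz inequality yields $F\le2\sqrt{U(U+2F)}+3U$. This forces $F\le14U$, and therefore
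\begin{equation}\label{eq:compare}
\|\hG f\|_\infty\le15\|Gf\|_\infty .
\end{equation}
The probability that \eqref{eq:compare} fails for one of $D+1$ given vectors is at most $3D(D+1)e^{-\ell}\le H^{-2}$. The first claim follows, because $\|\hG f\|_\infty\le H\|f\|_\infty\le H\|Gf\|_\infty$ always.

For the second claim, use the vectors $e_1,\dots,e_D$ and $f(s)=G(s,s)\sigma(s)^2$, for which $\|Gf\|_\infty=\kappa^2$. When \eqref{eq:compare} holds for all of them, $\hG(s,s)\le15G(s,s)$ for every $s$, and $\sum_s\hG(x,s)\hG(s,s)\sigma(s)^2\le225\kappa^2$. Otherwise this sum is at most $H^2\|\sigma\|_\infty^2\le H^2\kappa^2$.
\end{proof}

\subsection{Resampling one observation}
In this subsection $N\ge2H$, and the state $x$ is fixed. For a state $s$, write $\hg=\hG(x,s)$ and $\Gamma=\hG(s,s)$, and define
\[
k_s=\sigma(s)^2\,\E[\hg\Gamma],\qquad a_s=\E[\hg\,\Delta(s)^2],\qquad v_s=\E[\hg\,V_{\hP}(\Delta)(s)].
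\]
Thus $K:=K(x)=\sum_sk_s$.

Let $X$ and $\zeta$ be the next state and the Bellman noise of the first observation from $s$. Replace this observation by an independent copy, and mark the resulting quantities with a prime. Put
\[
\eta=\zeta'-\zeta,\qquad d=\Delta(X')-\Delta(X),\qquad Y=\Gamma-\hG(X,s),\qquad Y'=\Gamma'-\hG'(X',s).
\]
Swapping the observation and its copy preserves the joint law and $|\eta|$, and exchanges primed and unprimed quantities. Call a function of the data \emph{symmetric} if it is invariant under permutations of the $N$ observations from $s$. Every square integrable symmetric $F$ satisfies the exchangeable pair identity
\begin{equation}\label{eq:stein}
\E[F\xi(s)]=\E[F\zeta]=\tfrac12\,\E[(F'-F)\eta],
\end{equation}
because $\zeta'$ is independent of $F$ and $\zeta$ is independent of $F'$.

We have $\hP'-\hP=N^{-1}e_s(e_{X'}-e_X)^\top$ and $\xi'-\xi=\eta e_s/N$. Multiplying by $I-\gamma\hP'$ verifies the two identities
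\begin{equation}\label{eq:update}
\Delta'-\Delta=\frac{\eta+\gamma d}{N}\,\hG'e_s,\qquad
\hG e_s=(1-\lambda)\,\hG'e_s,\quad\text{where }\lambda=\frac\gamma N\big(\hG(X',s)-\hG(X,s)\big).
\end{equation}
Here $|\lambda|\le\Gamma/N\le1/2$. In particular $\hg'\asymp\hg$ and $\Gamma'\asymp\Gamma$, which we use freely.

\begin{Lemma}\label{le:resample}
The following statements hold.
\begin{enumerate}
\item[(a)] $0\le Y\le\Gamma$ and $|\lambda|\le2(Y+Y')/N$. Moreover, $\E[FY]\le\E F$ for every symmetric $F\ge0$.
\item[(b)] $\E[\hg\Gamma\eta^2]\lesssim k_s$.
\item[(c)] $\E[\hg\,d^2]\lesssim v_s+Hk_s/N^2$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) The range of $Y$ follows from \eqref{eq:green}. By \eqref{eq:update}, $N\lambda=\gamma(Y-(1-\lambda)Y')$, which bounds $|\lambda|$. If $F$ is symmetric, we may replace $Y$ in $\E[FY]$ by its average over the $N$ observations from $s$. This average is $\Gamma-\hP_s\hG e_s=\Gamma-(\Gamma-1)/\gamma\le1$.

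(b) We have $\hg\Gamma\eta^2\lesssim\hg\Gamma\zeta'^2+\hg'\Gamma'\zeta^2$. By independence, both terms have expectation $k_s$.

(c) Let $X_2$ be the next state in the second observation from $s$. Put $d_1=\Delta(X)-\Delta(X_2)$ and $d_1'=\Delta'(X')-\Delta'(X_2)$. Then
\[
d=d_1'-d_1-\big[(\Delta'-\Delta)(X')-(\Delta'-\Delta)(X_2)\big].
\]
By \eqref{eq:update}, the bracket is at most $\Gamma'(|\eta|+|d|)/N$ in absolute value. Since $\Gamma'/N\le1/2$, we get $|d|\le2|d_1|+2|d_1'|+2\Gamma'|\eta|/N$. Averaging over pairs of observations gives
\[
\E[\hg'd_1'^2]=\E[\hg\,d_1^2]=\frac{2N}{N-1}\,v_s .
\]
Finally, $\E[\hg\,\Gamma'^2\eta^2]\lesssim Hk_s$ by (b).
\end{proof}

\begin{Lemma}\label{le:energy}
If $N\ge2H$, then $\E\Delta(x)^2+\sum_sv_s\lesssim K/N$.
\end{Lemma}
\begin{proof}
Let $A=\E[\hG(\Delta\xi)(x)]=\sum_s\E[\hg\Delta(s)\xi(s)]$, which is finite. Lemma~\ref{le:tv} with $Q=\hP$ and $v=\Delta$ gives
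\begin{equation}\label{eq:A}
\E\Delta(x)^2\le4A,\qquad \sum_sa_s\le2HA,\qquad \sum_sv_s\le8A .
\end{equation}
We apply \eqref{eq:stein} to $F=\hg\Delta(s)$. By \eqref{eq:update},
\[
F'-F=\hg'\big(\Delta'(s)-\Delta(s)\big)+\lambda\hg'\Delta(s).
\]
Bound $|\lambda|$ by Lemma~\ref{le:resample}(a). In the term containing $Y'$, use $|\Delta(s)|\le|\Delta'(s)|+|\Delta'(s)-\Delta(s)|$ and $2Y'/N\le1$. This gives
\[
N|F'-F|\lesssim\hg\Gamma(|\eta|+|d|)+\hg Y|\Delta(s)|+\hg'Y'|\Delta'(s)| .
\]
Multiply by $|\eta|$ and take expectations. The last two terms contribute equally. The Cauchy--Schwarz inequality and Lemma~\ref{le:resample} give
\begin{align*}
\E[\hg\Gamma|d\,\eta|]&\le\big(H\,\E[\hg d^2]\big)^{1/2}\big(\E[\hg\Gamma\eta^2]\big)^{1/2}\lesssim\sqrt{Hv_sk_s}+k_s,\\
\E[\hg Y|\Delta(s)\eta|]&\le\big(\E[\hg\Delta(s)^2Y]\big)^{1/2}\big(\E[\hg\Gamma\eta^2]\big)^{1/2}\lesssim\sqrt{a_sk_s}.
\end{align*}
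Summing over $s$ and using \eqref{eq:A}, we obtain $NA\lesssim K+\sqrt{HKA}$. Hence $A\lesssim K/N+HK/N^2\lesssim K/N$, and \eqref{eq:A} finishes the proof.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:expansion} and~\ref{thm:sup}}
We keep the notation above, and put $g=G(x,s)$ and $W=\Delta(x)-(G\xi)(x)$. By Lemma~\ref{le:compare}, $K\lesssim\kappa^2$.

\medskip\noindent\underline{\bf Bound the error in the resolvent.}
We claim that
\begin{equation}\label{eq:rows}
\sum_s\sigma(s)^2\,\E(\hg-g)^2\lesssim H\kappa^2/N .
\end{equation}
Let $z$ be a vector of independent random signs, independent of the data. Consider the instance with transition matrix $P$ and deterministic rewards $\sigma z$. Its value function is $u_z=G(\sigma z)$, and its noise variance is $\sigma_z^2=\gamma^2V_P(u_z)$. Its plug-in error at $x$ is $\sum_s(\hg-g)\sigma(s)z(s)$. Apply Lemma~\ref{le:energy} to this instance, use $\Gamma\le H$, and average over $z$. This bounds the left side of \eqref{eq:rows} by
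\[
C\,\frac HN\,\E(\hG f)(x),\qquad f=\E_z\sigma_z^2 .
\]
Now $\E_z[u_z(s)\sigma(s)z(s)]=G(s,s)\sigma(s)^2$, so Lemma~\ref{le:tv} with $Q=P$ gives $\|Gf\|_\infty\le2\kappa^2$. Lemma~\ref{le:compare} then proves \eqref{eq:rows}.

\medskip\noindent\underline{\bf Bound the mean of the remainder.}
By \eqref{eq:stein} and \eqref{eq:update}, $\E W=\sum_s\E[\hg\xi(s)]=\frac12\sum_s\E[\lambda\hg'\eta]$. Lemma~\ref{le:resample}(a) and (b) give
\[
|\E W|\lesssim\frac1N\sum_s\E[\hg Y|\eta|]\lesssim\frac1N\sum_s\sqrt{k_s\,\E\hg}\le\frac{\sqrt{HK}}N .
\]

\medskip\noindent\underline{\bf Bound the variance of the remainder.}
The Efron--Stein inequality \cite[Theorem 3.1]{BLM} gives $\Var W\le\frac N2\sum_s\E(W'-W)^2$. By \eqref{eq:update},
\[
N(W'-W)=(\hg'-g)\eta+\gamma\hg'd .
\]
Write $(\hg'-g)\eta=(\hg-g)\zeta'+\lambda\hg'\zeta'-(\hg'-g)\zeta$, and note that $\lambda^2\hg'^2\lesssim(H/N)^2\hg\Gamma$. Independence then gives
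\[
\E[(\hg'-g)^2\eta^2]\lesssim\sigma(s)^2\E(\hg-g)^2+(H/N)^2k_s .
\]
Also $\E[\hg'^2d^2]\lesssim Hv_s+(H/N)^2k_s$ by Lemma~\ref{le:resample}(c). Summing over $s$ and using \eqref{eq:rows} and Lemma~\ref{le:energy}, we get
\[
\Var W\lesssim\frac1N\Big(\frac{H\kappa^2}N+\frac{HK}N+\frac{H^2K}{N^2}\Big)\lesssim\frac{H\kappa^2}{N^2}.
\]
Together with the bound on the mean, this proves Theorem~\ref{thm:expansion}.

\medskip\noindent\underline{\bf Pass to the median.}
Each group has $n\ge N/(2B)\ge2HL$ rounds. Its estimator therefore has pointwise risk at most $\varepsilon=\nu/\sqrt n+C\sqrt H\kappa/n$. If the median errs by more than $t\varepsilon$ at some state, then so do at least $B/2$ of the independent group estimators. By Chebyshev's inequality and a union bound, for $t\ge1$,
\[
\PP\big(\|\hth^{\rm med}-\theta\|_\infty>t\varepsilon\big)\le D(2/t)^B .
\]
At $t=2e$ the right side equals $De^{-B}$. For $t\ge2e$ it is at most $(2e/t)^3$, and integration bounds the second moment by $C\varepsilon^2$. This proves Theorem~\ref{thm:sup}. \qed

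\subsection{Proof of Theorem~\ref{thm:local}}
We perturb $(P,r)$ along a least favorable direction, as in \cite{KPRWJ}, but tilt by only one sign of the noise. This keeps the transition probabilities nonnegative without any condition on $b$.

Assume $\nu>0$, and let $x$ attain the maximum defining $\nu$. Put $\phi_s(y)=\gamma(\theta(y)-P_s\theta)$. Choose $\iota\in\{\pm1\}$ such that $\psi_s=\max\{\iota\phi_s,0\}$ satisfies
\[
\sum_sG(x,s)^2\big(\rho(s)^2+P_s\psi_s^2\big)\ge\nu^2/2 .
\]
With $\beta(s)=G(x,s)/(8\nu\sqrt N)$, define the alternative
\[
P'(s,y)=P(s,y)\big[1+\beta(s)\big(\psi_s(y)-P_s\psi_s\big)\big],\qquad r'=r+\iota\beta\rho^2 .
\]
Since $\beta(s)P_s\psi_s\le\beta(s)\sigma(s)\le1/8$, the matrix $P'$ is stochastic. Bound the Kullback--Leibler divergence of each transition by its chi-square divergence. The divergence between the two laws of the full sample is then at most $N\sum_s\beta(s)^2\sigma(s)^2=1/64$.

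Let $\theta'$ be the new value function and $v=\iota(\theta'-\theta)$. The two Bellman equations give $(I-\gamma P)v=f+h$, where
\[
f(s)=\beta(s)\big(\rho(s)^2+P_s\psi_s^2\big)\ge0,\qquad h=\gamma(P'-P)v .
\]
Put $U=\nu/(8\sqrt N)$ and $F=\|G|h|\|_\infty$. Then $(Gf)(x)\ge U/2$, and $\|Gf\|_\infty\le U$ by the Cauchy--Schwarz inequality. Thus $\|v\|_\infty\le U+F$, and Lemma~\ref{le:tv} gives $\gamma^2GV_P(v)\le2(U+F)^2$. Moreover $|h|\le\gamma\beta\sigma\sqrt{V_P(v)}$. Hence
\[
F\le\Big(\sum_s\beta(s)^2\sigma(s)^2\Big)^{1/2}\big\|H\gamma^2GV_P(v)\big\|_\infty^{1/2}\le\frac{\sqrt2}8\,(U+F).
\]
It follows that $F\le U/4$ and $v(x)\ge U/4$. By Pinsker's inequality, the two laws are at total variation distance at most $1/2$. Le Cam's two-point bound now gives $\mathfrak M_N(\cP)\ge v(x)/4\ge\nu/(128\sqrt N)$. \qed

\subsection{Proof of Theorem~\ref{thm:lower} and Corollary~\ref{cor:ratio}}
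We use the following form of Le Cam's method. Suppose that $\theta(x)\ge\varepsilon$ on the support of one prior and $\theta(x)\le-\varepsilon$ on the support of another. Suppose also that the divergence between the two marginal laws of the data is at most $1/2$. Their total variation distance is then at most $1/2$. By considering the sign of $\tth(x)$, we see that on some instance $|\tth(x)-\theta(x)|\ge\varepsilon$ with probability at least $1/4$.

\begin{Lemma}\label{le:family}
Let $N\ge H$ and $1\le m\le\min\{H,\sqrt D/4\}$. There is a family of instances with $D$ states and common deterministic rewards in $[-1,1]$, all satisfying
\[
0<\nu\le\frac{6H}m,\qquad \kappa\le\frac{3H}{\sqrt m},\qquad b\le2H+\frac{2H^2}{m\sqrt N},
\]
and a state $o$, with the following property. Every estimator has, on some member of the family, error at least $H^{3/2}/(102N\sqrt m)$ at $o$ with probability at least $1/4$.
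\end{Lemma}

\begin{proof}
\underline{\bf Construction.} Put
\[
M=\lceil m^2\rceil,\qquad q=\frac m{2H}\le\frac12,\qquad a=\frac1{6N\sqrt q}\le\frac16 .
\]
There is a root $o$ with reward $0$. For $j\le M$ and $k\in\{\pm1\}$, the \emph{cell} $(j,k)$ consists of three states $(j,k,z)$, $z\in\{-1,0,1\}$, with rewards $z$. This uses $6M+1\le D$ states. The remaining states have reward $0$ and move to $o$.

An instance is indexed by $\tau\in\{\pm1\}$ and $\omega\in\{\pm1\}^M$. The root stays with probability $1-q$, and otherwise moves to $(j,\omega_j,0)$ with $j$ uniform. The \emph{sign} of the cell $(j,k)$ is $\beta=\tau\omega_jk$. Each state of the cell moves to $o$ with probability $q$, and to $(j,k,\pm1)$ with probability $(1-q)(1\pm a\beta)/2$. Every cell reachable from the root thus has sign $\tau$.

\medskip\noindent\underline{\bf Value function.}
Let $T=1/(1-\gamma(1-q))\le1/q$ and $p=\gamma qT$. Then $1-p=T/H$, and $p=\gamma m/(2+\gamma m)\ge1/5$. In a cell of sign $\beta$ we have $\theta(j,k,z)=z+c_\beta$, and the Bellman equations reduce to
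\[
c_\beta=p\,\theta(o)+\gamma(1-q)Ta\beta,\qquad \theta(o)=p\,c_\tau .
\]
Solving them gives $\theta(o)=\tau aH\gamma(1-q)p/(1+p)$. Therefore
\begin{equation}\label{eq:root}
\frac{H^{3/2}}{102N\sqrt m}\le\frac{aH}{24}\le\tau\theta(o)\le\frac{aH}2,\qquad |c_\beta-\theta(o)|\le2aT\le\frac{2a}q .
\end{equation}

\medskip\noindent\underline{\bf The functionals.}
We have $q(2a/q)^2=4H^2/(9N^2m^2)\le1/m^2$. By \eqref{eq:root}, $\sigma(o)\le1/m$, while $\sigma^2\le2$ in the cells and $\sigma=0$ elsewhere. Clearly $\sigma>0$ in the cells. From the root, the discounted time spent in each reachable cell is at most $H/M$ by symmetry. Starting elsewhere adds at most $T$ to the time spent in the starting cell. Hence
\[
\nu\le\sqrt2\Big(T+\frac H{\sqrt M}\Big)+\frac Hm\le\frac{6H}m,\qquad \kappa^2\le\nu\mu\le\sqrt2H\nu\le\frac{9H^2}m .
\]
All values are within $1+2a/q$ of $\theta(o)$. Since $Nq\ge1/2$, we have $4a/q\le2H/(m\sqrt N)$, which gives the bound on $b$.

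\medskip\noindent\underline{\bf Indistinguishability.}
For each $\tau$, let $\omega$ be uniform. The law of the observations from the root does not depend on $\tau$. Condition on them, and let $J$ be the set of indices $j$ that appear among them, so that $\E|J|\le Nq$. For $j\in J$ the sign $\omega_j$ is determined. The other $\omega_j$ remain independent and uniform, and the observations from different pairs of cells are conditionally independent.

The observations from the pair $j$ depend on $(\tau,\omega)$ only through $\tau\omega_j$. For $j\notin J$, their conditional law is therefore the same for both values of $\tau$. For $j\in J$, each of the $6N$ observations contributes divergence at most $a\log\frac{1+a}{1-a}\le3a^2$. By the chain rule, the divergence between the two marginal laws is at most $18Na^2\cdot Nq=1/2$. Le Cam's method and \eqref{eq:root} finish the proof.
\end{proof}

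We now prove part 1 of Theorem~\ref{thm:lower}. It is enough to obtain each of the two terms separately.

For the second term, take $m=\max\{1,\kappa_0^2/(4\nu_0^2)\}$ in Lemma~\ref{le:family}, and multiply all rewards by $\kappa_0\sqrt m/(12H)$. Then $\nu\le\kappa_0/(2\sqrt m)\le\nu_0$ and $\kappa\le\kappa_0$, and the error is at least $c\sqrt H\kappa_0/N$.

For the first term, take two states $z=\pm1$ with rewards $z$. Each moves to $\pm1$ with probability $(1\pm\tau a)/2$, where $a=1/(4\sqrt N)$ and $\tau\in\{\pm1\}$. All other states have reward $0$ and move to $+1$. Then $\theta(z)=z+\tau\gamma aH$ and $0<\nu\le\kappa\le H\|\sigma\|_\infty\le H$. The divergence between the two instances is at most $6Na^2\le1/2$. Le Cam's method, applied to $\theta(1)-1$, gives an error of at least $H/(8\sqrt N)$. Now multiply the rewards by $\nu_0/H$.

For part 2, take $m=\sqrt N$ in Lemma~\ref{le:family}. Then $\nu/\sqrt N+b/N\le10H/N$, while the error is at least $(H^2/N)^{1/4}H/(102N)$.

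For the lower bounds in Corollary~\ref{cor:ratio}, apply part 1 with $\kappa_0=\sqrt{m_*}\,\nu_0$. The rewards lie in $[-1,1]$ if $\nu_0$ is small enough. The upper bounds follow from \eqref{eq:order} and Theorems~\ref{thm:expansion} and~\ref{thm:sup}, with $B$ the least odd integer that is at least $\log D$. \qed

\subsection{Proof of Theorem~\ref{thm:td}}
\underline{\bf Upper bound.}
We use the standard splitting of a linear recursion into a bias and a noise recursion; see, e.g., \cite{AMP}. Run \eqref{eq:td} a second time on the same data, starting from $\theta$, and let $\delta_t$ be the error of this second run. The two runs differ by at most $(1-\alpha/H)^t\|\theta\|_\infty$ at time $t$, which gives the first term of the bound. With $A=I-\alpha(I-\gamma P)$, we have $\delta_0=0$ and
\[
\delta_t=A\delta_{t-1}+\alpha\epsilon_t,\qquad \epsilon_t=\zeta_t+\gamma(Z_t-P)\delta_{t-1}.
\]
The variables $\epsilon_t(s)$ are centered and uncorrelated across $(t,s)$. Define the vectors $S=\sum_{t\le N}\E\epsilon_t^2$ and $T=\gamma^2\sum_{t\le N}\E V_P(\delta_{t-1})$. Then
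\begin{equation}\label{eq:ST}
S\le2N\sigma^2+2T,\qquad T\le\alpha^2\gamma^2\sum_yS(y)\sum_{i\ge0}V_P(A^ie_y).
\end{equation}
For any $v$, with $f=(I-\gamma P)v$, we have $v^2-(Av)^2=\alpha(2vf-\alpha f^2)$. Lemma~\ref{le:tv} therefore gives $\alpha\gamma^2GV_P(v)\le G(v^2-(Av)^2)$. Applying this to $v=A^ie_y$ and telescoping in $i$, we get $GT\le\alpha GS$. By \eqref{eq:ST} and $\alpha\le1/4$, it follows that $GT\le4\alpha NG\sigma^2\le4\alpha N\kappa^2$.

The matrix $A$ is nonnegative, and $\alpha\sum_iA^i=G$. Hence the coefficient of $\epsilon_t(s)$ in the tail average of the errors at $x$ lies between $0$ and $2G(x,s)/N$. The second moment of this average is at most
\[
\frac4{N^2}\sum_sG(x,s)^2S(s)\le\frac{8\nu^2}N+\frac{8H}{N^2}(GT)(x)\le\frac{8\nu^2}N+\frac{32\alpha H\kappa^2}N .
\]
This proves part 1.

\medskip\noindent\underline{\bf Lower bound.}
Let $M=D-3$ and $q=m_*/(4H)\le1/4$. The states are a root $o$, leaves $1,\dots,M$, and two states $\pm$. The states $\pm$ have rewards $\pm1$, and all other rewards are zero. The root stays with probability $1-q$ and otherwise moves to a uniform leaf. Each leaf moves to $+$ or $-$ with equal probability, and both of these move to $o$.

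Then $\theta=r$ and $b=2H$. Also $\sigma=\gamma$ on the leaves and $\sigma=0$ elsewhere. For a leaf $j$ we have $G(x,j)\le\mathbf 1\{x=j\}+qH/M$. Hence $1/2\le\nu\le1+qH/\sqrt M\le2$.

Put $A_t=(1-\alpha_t)I+\alpha_t\gamma P$ and $\epsilon_t=\gamma(Z_t-P)\theta_{t-1}$. Unrolling \eqref{eq:td} gives
\[
\bar\theta=\sum_{t=1}^N\alpha_tW_t(r+\epsilon_t),\qquad W_t=\sum_{k\ge t}w_kA_k\cdots A_{t+1}.
\]
Each $W_t$ is a polynomial in $P$ with nonnegative coefficients. Let $\omega_t\in[0,1]$ be their sum, which does not depend on the instance. On the instance $P=I$, $r\equiv1$, the output is $\sum_t\alpha_t\omega_t$ and the true value is $H$. We may therefore assume that
\begin{equation}\label{eq:budget}
\sum_t\alpha_t\omega_t\ge H/2 .
\end{equation}
In our instance, the chain started at $o$ is away from $o$ only if it left in one of the last two steps. So $P^i(o,o)\ge1-2q\ge1/2$ for all $i$, and $W_t(o,o)\ge\omega_t/2$. Since the $\epsilon_t(s)$ are uncorrelated,
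\begin{equation}\label{eq:tdvar}
\Var\bar\theta(o)\ge\frac14\sum_t\alpha_t^2\omega_t^2\,\E\epsilon_t(o)^2 .
\end{equation}

Let $\Pi_t=\prod_{i\le t}(1-\alpha_i)$ and $p_{t,k}=\alpha_k\prod_{k<i\le t}(1-\alpha_i)$. The recursion gives $\theta_t(+)-\theta_t(-)=2(1-\Pi_t)$. Consequently, up to a term common to all leaves,
\[
\theta_t(j)=\gamma\sum_{k\le t}p_{t,k}(1-\Pi_{k-1})z_{k,j},
\]
where the $z_{k,j}$ are the independent signs observed from the leaves. The one-step variance at the root is at least $q$ times the variance across leaves. Hence
\begin{equation}\label{eq:rootnoise}
\E\epsilon_t(o)^2\ge\gamma^4q\Big(1-\frac1M\Big)\sum_{k<t}p_{t-1,k}^2(1-\Pi_{k-1})^2 .
\end{equation}

Split $1,\dots,N$ greedily into consecutive blocks $I_1,I_2,\dots$ whose step sizes sum to a number in $[1,2)$. The last block may have a smaller sum. Let $n_i=|I_{i-1}|+|I_i|$ and $\beta_i=\sum_{t\in I_i}\alpha_t\omega_t\le2$.

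Fix $i\ge3$ and $t\in I_i$, and restrict the sum in \eqref{eq:rootnoise} to $k\in I_{i-1}\cup I_i$ with $k<t$. For these $k$ we have $\Pi_{k-1}\le e^{-1}$. The corresponding $p_{t-1,k}$ sum to $1-\prod_k(1-\alpha_k)\ge1-e^{-1}$. The Cauchy--Schwarz inequality thus gives $\E\epsilon_t(o)^2\gtrsim q/n_i$. It also gives $\sum_{t\in I_i}\alpha_t^2\omega_t^2\ge\beta_i^2/n_i$. Using \eqref{eq:tdvar}, $\beta_i\le2$ and H\"older's inequality, we obtain
\[
\Var\bar\theta(o)\gtrsim q\sum_{i\ge3}\frac{\beta_i^3}{n_i^2}\ge q\,\frac{\big(\sum_{i\ge3}\beta_i\big)^3}{\big(\sum_{i\ge3}n_i\big)^2}\ge q\,\frac{(H/2-4)^3}{(2N)^2}\gtrsim\frac{m_*H^2}{N^2},
\]
where the last two steps use \eqref{eq:budget} and $H\ge16$. This proves part 2. \qed

\end{document}
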